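\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label={(\alph{enumi})}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}

\newcommand{\ADV}{\textit{ADV}}
\newcommand{\cost}{\textit{cost}}
\newcommand{\move}{\textit{move}}
\newcommand{\serv}{\textit{serv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Online Metric Allocation with Non-Convex Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online metric allocation problem, a resource is distributed over the $n$ points of a metric space. A request names a point and a cost that is non-increasing in the amount of resource held there. The algorithm may transport resource before it pays this cost, and it is charged for the transport as well. For cost functions that need not be convex, Bansal and Coester showed that the deterministic competitive ratio is $\Theta(n)$ on trees. On general metrics, they obtained $O(n^2)$ deterministically and $O(n\log n)$ with randomization.

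We close the deterministic gap. We give a deterministic memoryless algorithm with competitive ratio $2n-1$ on every metric space, and no deterministic algorithm has a ratio below $n$ on any metric space. The upper bound holds even if a request places cost functions on all points at once. If the resource consists of $k$ indivisible servers, a randomized memoryless variant achieves $2n-1$ against adaptive online adversaries, for every $k$. For $k=n-1$ this is exactly optimal on every metric, and so is the entire trade-off it offers between the adversary's movement cost and service cost. Both algorithms move resource along an electrical network whose effective resistances never exceed the distances and equal them on the edges in use.
\end{abstract}

\section{Introduction}

The metric allocation problem was introduced by Bansal and Coester~\cite{BC22} as a common generalization of fractional metrical task systems and fractional $k$-server. One unit of a divisible resource is spread over a metric space of $n$ points. A request consists of a point $r$ and a non-increasing function $f$. The algorithm may redistribute the resource, paying amount times distance, and then pays $f(x_r)$, where $x_r$ is the amount it now holds at $r$. Requests are revealed one at a time, and the aim is to keep the total cost close to that of the best schedule in hindsight.

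The problem has a convex and a non-convex version. Convex costs describe diminishing returns. Non-convex costs arise as soon as a task needs a minimum amount of resource and gains nothing from less: a job that must fit into memory, or a repair that takes a full crew. The distinction matters for algorithm design. With convex costs, a randomized algorithm can be replaced by its mean allocation, so random tree embeddings are available even to deterministic algorithms. With non-convex costs, the mean of cheap allocations can be expensive. A deterministic algorithm that relies on an embedding must then commit to one tree, and this loses a factor $\Omega(n)$ already on the cycle.

We show that general metrics can be handled without any such loss.

\subsection{Previous results and related work}

For convex costs, Bansal and Coester~\cite{BC22} gave an $O(\log n)$-competitive algorithm on weighted stars. For non-convex costs, they proved that the deterministic competitive ratio on tree metrics is $\Theta(n)$. Through tree embeddings, this yields a deterministic $O(n^2)$-competitive algorithm and a randomized $O(n\log n)$-competitive algorithm on arbitrary metrics. To our knowledge, these are the best published bounds, which leaves the deterministic ratio between $\Omega(n)$ and $O(n^2)$. The $O(n)$-competitive algorithms for chasing convex functions in $n$ dimensions~\cite{Sellke20} do not apply to non-convex costs.

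The version with indivisible servers goes back to Cot\'e, Meyerson and Poplawski~\cite{CMP08}, and a fractional relaxation of it is central to the polylogarithmic $k$-server algorithm of Bansal et al.~\cite{BBMN15}. In those papers the number of servers may also change over time; here it is fixed. The indivisible problem contains the $k$-server problem~\cite{MMS90}. With $n-1$ servers, a configuration of distinct points is described by its one empty point, and the problem also captures metrical task systems. Their deterministic ratio is $2n-1$~\cite{BLS92}.

The work closest to ours in technique is that of Coppersmith, Doyle, Raghavan and Snir~\cite{CDRS93}. They constructed the network that we use (Lemma~\ref{lem:network}). From it they derived memoryless randomized algorithms with ratio $2n-1$ for metrical task systems and with ratio $k$ for $k$ servers on $k+1$ points. In both problems, the state is a single point. For general configurations, they obtained ratio $k$ when the distances themselves are effective resistances, using a potential that contains a minimum matching. Coester and Koutsoupias~\cite{CK19} analyzed an electrical rule for the $k$-taxi problem on hierarchically separated trees with a multiple of the minimum matching as potential. The rematching step in our Section~\ref{sec:random} is the one used in these two papers. Huang~\cite{Huang26} recently proved that the memoryless \textsc{Harmonic} algorithm for $k$ servers is $2k^4$-competitive on all metrics, by means of an electrical potential with a linear correction.

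Two further ideas in our algorithm have precedents. Moving until the effort balances the remaining service cost is familiar from online convex optimization~\cite{BGKPSS15}. Defining a redistribution as the least one that satisfies local conditions is the least action principle for sandpiles~\cite{FLP10}.

\subsection{Our results}

We allow a request to place a cost function on every point simultaneously. We also distinguish the two parts of the adversary's cost. An algorithm is \emph{$(\mu,\sigma)$-competitive} if its total cost is at most $\mu$ times the adversary's movement cost plus $\sigma$ times the adversary's service cost, up to an additive constant.

Our main result determines the order of the deterministic competitive ratio on every metric.

\begin{theorem}\label{thm:main}
On every metric space with $n\ge2$ points, the deterministic competitive ratio of non-convex metric allocation is between $n$ and $2n-1$. More generally, for all $\mu,\sigma>0$ with
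\begin{align}\label{eq:region}
\frac{n-1}{\mu}+\frac{n}{\sigma}\le 1,
\end{align}
there is a deterministic memoryless $(\mu,\sigma)$-competitive algorithm.
\end{theorem}

The ratio $2n-1$ is the case $\mu=\sigma$. It saves a factor of order $n$ over the previous deterministic bound, and it is also below the randomized bound of~\cite{BC22}. The lower bound is a short averaging argument, included because it applies to each individual metric.

For indivisible servers we obtain an exact answer.

\begin{theorem}\label{thm:servers}
Consider the allocation problem with $k$ indivisible servers on any metric space with $n\ge2$ points. If \eqref{eq:region} holds, there is a randomized memoryless algorithm that is $(\mu,\sigma)$-competitive against adaptive online adversaries. For $k=n-1$, condition \eqref{eq:region} is also necessary, even for algorithms with memory, and so the competitive ratio against adaptive online adversaries is exactly $2n-1$.
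\end{theorem}

In the $k$-server problem there are no service costs, and $\sigma$ may tend to infinity.

\begin{corollary}\label{cor:kserver}
On every $n$-point metric space and for every $k$, there is a randomized memoryless $k$-server algorithm that is $(n-1)$-competitive against adaptive online adversaries.
\end{corollary}

For $n=k+1$ this is the bound of~\cite{CDRS93}, and for $n=O(k)$ it is within a constant factor of the lower bound $k$.

The proofs work with an effective resistance metric $R\le d$, where $d$ is the given metric. Some distances may be far smaller in $R$ than in $d$, so $R$ is not useful as an embedding. However, our algorithms move resource only along edges on which $R$ and $d$ agree, and the adversary is only ever charged in $R$. The potential is the transportation distance in $R$ between the two allocations, plus a linear function of the online allocation.

\subsection{Preliminaries}\label{sec:prelim}

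Let $(M,d)$ be a metric space with $n\ge2$ points and smallest positive distance $d_{\min}$. We write $e_a$ for the unit vector of $a\in M$, $\one$ for the all-ones vector, and $[P]$ for the indicator of a statement $P$.

\paragraph{Transportation norms.} Let $\varrho$ be a metric on $M$ and let $z\in\R^M$ have coordinate sum $0$. We denote by $\norm{z}_\varrho$ the minimum cost of transporting the positive part of $z$ to its negative part. This is a norm, it is monotone in $\varrho$, and $\norm{e_a-e_b}_\varrho=\varrho(a,b)$. By linear programming duality,
\begin{align}\label{eq:dual}
\norm{z}_\varrho=\max\{\ip{\phi}{z} : \phi_a-\phi_b\le\varrho(a,b)\text{ for all }a,b\in M\}.
\end{align}
If $z$ is integral, then some optimal transport is integral. Hence, for integral $z$ and every $a$ with $z_a<0$, there is a point $m$ with
\begin{align}\label{eq:integral}
z_m>0\qquad\text{and}\qquad \norm{z}_\varrho=\varrho(m,a)+\norm{z-e_m+e_a}_\varrho.
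\end{align}

\paragraph{The problem.} In the \emph{divisible} problem, an \emph{allocation} is a vector $x\in\R_{\ge0}^M$ with sum $1$. A \emph{request} is a family $f=(f_a)_{a\in M}$ of non-increasing, right-continuous functions $f_a\colon[0,1]\to[0,\infty]$. We write $f(x)=\sum_a f_a(x_a)$ and assume that $f(x)<\infty$ for at least one allocation. An algorithm that answers $f$ by moving from $x$ to $x'$ pays the \emph{movement cost} $\norm{x'-x}_d$ and the \emph{service cost} $f(x')$. The requests of~\cite{BC22} are the \emph{single-point requests}, in which at most one $f_a$ is non-zero. For these, right-continuity is not needed for the competitive ratio; see the end of Section~\ref{sec:draw}. Our lower bounds use only single-point requests with finite values.

The \emph{indivisible} problem is the same, except that allocations are non-negative integer vectors with sum $k$ and each $f_a$ is defined on $\{0,\dots,k\}$.

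An algorithm is \emph{memoryless} if $x'$, or its distribution, depends only on $x$ and $f$. An \emph{adaptive online adversary} chooses each request knowing the algorithm's previous answers, and serves it before the algorithm does. Both start from the same allocation. An algorithm $A$ is $(\mu,\sigma)$-competitive if
\begin{align*}
E(\cost_A)\le \mu\, E(\move_\ADV)+\sigma\, E(\serv_\ADV)+C
\end{align*}
for every adversary and every number of requests, where $C$ depends on neither. It is \emph{$\rho$-competitive} if it is $(\rho,\rho)$-competitive. A deterministic algorithm can be simulated in advance, so in that case the adversary may follow any offline schedule. We may assume that the adversary never pays an infinite cost.

\subsection{Organization}

Section~\ref{sec:divisible} proves Theorem~\ref{thm:main}. The network and the potential are set up in Subsection~\ref{sec:network}, the algorithm is analyzed in Subsection~\ref{sec:draw}, and the lower bound follows in Subsection~\ref{sec:lbdiv}. Section~\ref{sec:indivisible} treats indivisible servers, with the upper bounds of Theorem~\ref{thm:servers} and Corollary~\ref{cor:kserver} in Subsection~\ref{sec:random} and the matching lower bound in Subsection~\ref{sec:lbind}.

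\section{The divisible allocation problem}\label{sec:divisible}

\subsection{An electrical network for the metric}\label{sec:network}

Assign a conductance $c_{ab}=c_{ba}\ge0$ to each pair of distinct points, and let $c_{aa}=0$. The Laplacian $L$ of this network is the symmetric matrix given by
\begin{align*}
(Lu)_a=\sum_b c_{ab}(u_a-u_b).
\end{align*}
Suppose the pairs of positive conductance form a connected graph. Then the image of $L$ consists of all vectors with sum $0$, and the pseudoinverse $G$ of $L$ satisfies $LGe_m=e_m-\one/n$. The \emph{effective resistance} between $a$ and $b$ is
\begin{align*}
R(a,b)=(e_a-e_b)^{\top}G(e_a-e_b)=G_{aa}+G_{bb}-2G_{ab}.
\end{align*}
It is well known that $R$ is a metric. For the triangle inequality, note that $v=G(e_m-e_b)$ satisfies $Lv=e_m-e_b$ and so attains its minimum at $b$. Thus $R(a,b)+R(b,m)-R(a,m)=2(v_a-v_b)\ge0$.

The following lemma is due to Coppersmith et al. We include its short proof.

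\begin{lemma}[\cite{CDRS93}]\label{lem:network}
There is a connected network on $M$ such that $R(a,b)\le d(a,b)$ for all $a,b$, with equality whenever $c_{ab}>0$.
\end{lemma}
\begin{proof}
Maximize
\begin{align*}
F(c)=\log\det\left(L+\tfrac1n\one\one^{\top}\right)-\sum_{\{a,b\}}c_{ab}\,d(a,b)
\end{align*}
over all $c\ge0$. The determinant is continuous in $c$, is positive exactly for connected networks, and is at most $(\operatorname{tr}L)^{n-1}$. Hence $F(c)\to-\infty$ as $c$ grows, and the maximum is attained at a connected network. There we have
\begin{align*}
\frac{\partial F}{\partial c_{ab}}=(e_a-e_b)^{\top}\left(L+\tfrac1n\one\one^{\top}\right)^{-1}(e_a-e_b)-d(a,b)=R(a,b)-d(a,b).
\end{align*}
At a maximum, this derivative is at most $0$, and it is $0$ if $c_{ab}>0$.
\end{proof}

We fix such a network for the rest of the paper and define
\begin{align}\label{eq:delta}
\delta_a=\sum_b c_{ab}\,d(a,b)=\sum_b c_{ab}\,R(a,b).
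\end{align}
If $a$ draws resource from each point $b$ at rate $c_{ab}$, then $\delta_a$ is the rate at which movement cost accrues. The next lemma is a classical identity for resistance matrices (see, e.g., \cite{Bapat04}). What matters for us is that its right-hand side is the same for all $m\ne a$.

\begin{lemma}\label{lem:identity}
For all $a,m\in M$,
\begin{align}\label{eq:identity}
\sum_b c_{ab}\bigl(R(m,b)-R(m,a)\bigr)=\delta_a-2+2[a=m].
\end{align}
Moreover, $\sum_a\delta_a=2(n-1)$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the diagonal of $G$ and let $\kappa=L\gamma+\frac2n\one$. The vector $R(m,\cdot)$ equals $\gamma+G_{mm}\one-2Ge_m$, so $L$ maps it to $\kappa-2e_m$. The left-hand side of \eqref{eq:identity} is therefore $2[a=m]-\kappa_a$. Taking $m=a$ shows $\delta_a=2-\kappa_a$, which gives \eqref{eq:identity}. The second statement follows from $\sum_a\kappa_a=2$.
\end{proof}

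\paragraph{The potential.} It suffices to prove the upper bounds when \eqref{eq:region} is an equality. Fix such $\mu$ and $\sigma$, and let $\lambda=2\mu/\sigma$. For the ratio $2n-1$, this is $\lambda=2$. By Lemma~\ref{lem:identity},
\begin{align*}
\sum_a\bigl(\mu(2-\delta_a)-\delta_a-\lambda\bigr)=2\mu-2(n-1)-\lambda n=2\mu\left(1-\frac{n-1}{\mu}-\frac n\sigma\right)=0.
\end{align*}
Thus there is a unique vector $g$ with sum $0$ such that
\begin{align}\label{eq:g}
(Lg)_a=\mu(2-\delta_a)-\delta_a-\lambda\qquad\text{for all }a\in M.
\end{align}
For an online allocation $x$ and an adversary allocation $y$, we define
\begin{align*}
\Phi(x,y)=\mu\norm{x-y}_R+\ip gx.
\end{align*}
The first term alone would not do: by \eqref{eq:identity}, drawing resource to a point with $\delta_a>2$ can increase it even if the adversary holds more there than the algorithm. The linear term compensates for this.

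Both upper bounds are obtained from the following lemma.

\begin{lemma}\label{lem:potential}
Suppose that for every request $f$ and all allocations $x$ and $y$ with $f(y)<\infty$, the answer $x'$ of an algorithm in allocation $x$ satisfies
\begin{align}\label{eq:step}
E\bigl(\norm{x'-x}_d+f(x')+\Phi(x',y)-\Phi(x,y)\bigr)\le\sigma f(y).
\end{align}
Then the algorithm is $(\mu,\sigma)$-competitive against adaptive online adversaries. The additive constant is at most $\max_a g_a-\min_a g_a$ times the total amount of resource.
\end{lemma}
\begin{proof}
When the adversary moves from $y$ to $y'$, the potential grows by at most $\mu\norm{y'-y}_R\le\mu\norm{y'-y}_d$. The algorithm then moves, and \eqref{eq:step} applies with $y'$ in place of $y$. Sum these bounds over all requests. The initial potential is $\ip g{x_0}$ and the final potential is at least $\ip g{x_T}$, where $x_0$ and $x_T$ are the first and last online allocations.
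\end{proof}

\subsection{A deterministic algorithm for general metrics}\label{sec:draw}

We call our algorithm \textsc{Draw}. Think of each point $a$ as drawing resource from every other point $b$ at rate $c_{ab}$, for a duration $u_a$. Since
\begin{align}\label{eq:Lu}
Lu=\sum_{a}\sum_b u_a c_{ab}(e_a-e_b),
\end{align}
this changes the allocation from $x$ to $x+Lu$. Equivalently, $u$ is a vector of voltages, and resource is carried by the resulting current towards higher voltage.

Given the allocation $x$ and a request $f$, call $u\in\R^M$ \emph{sufficient} if
\begin{align}\label{eq:sufficient}
x+Lu\ge0\qquad\text{and}\qquad \lambda u_a\ge f_a\bigl((x+Lu)_a\bigr)\quad\text{for all }a\in M.
\end{align}
The first condition says that $x+Lu$ is an allocation. The second says that each point has drawn for a time at least proportional to its remaining service cost; in particular, $u\ge0$. Algorithm \textsc{Draw} takes the coordinatewise least sufficient vector $u$ and moves to $x'=x+Lu$.

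\begin{lemma}\label{lem:least}
A least sufficient vector $u$ exists. With $x'=x+Lu$, it has the following properties.
\begin{enumerate}
\item If $0\le s<x'_a$, then $\lambda u_a\le f_a(s)$.\label{it:below}
\item There is a point $m$ with $\lambda u_m=f_m(x'_m)$.\label{it:tight}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bar x$ be an allocation with $f(\bar x)<\infty$, and solve $Lw=\bar x-x$. Adding a large multiple of $\one$ to $w$ gives a sufficient vector. The set of sufficient vectors is closed, because non-increasing right-continuous functions are lower semicontinuous.

Next, let $v$ and $v'$ be sufficient and let $w$ be their coordinatewise minimum. Consider a point $a$, and suppose by symmetry that $w_a=v_a$. Since $w\le v$, we have $(Lw)_a\ge(Lv)_a$. This shows first that $x+Lw\ge0$, and then that
\begin{align*}
\lambda w_a=\lambda v_a\ge f_a\bigl((x+Lv)_a\bigr)\ge f_a\bigl((x+Lw)_a\bigr).
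\end{align*}
So $w$ is sufficient. Sufficient vectors are non-negative and form a non-empty closed set, so one of them has minimum coordinate sum. By what we have just shown, it lies below all others.

For \ref{it:below}, suppose that $\lambda u_a>f_a(s)$, and lower $u_a$ by a small $\epsilon>0$. Coordinate $a$ of the allocation remains at least $s$, and $\lambda(u_a-\epsilon)\ge f_a(s)$ still holds. No other coordinate of the allocation decreases. Hence the smaller vector is sufficient, a contradiction.

If \ref{it:tight} failed, then $u-\epsilon\one$ would be sufficient for small $\epsilon>0$, because $L\one=0$.
\end{proof}

The following theorem gives the upper bound of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:draw}
\textsc{Draw} is $(\mu,\sigma)$-competitive on every finite metric space.
\end{theorem}
\begin{proof}
We verify \eqref{eq:step}. Let $u$ and $x'$ be as above, and let $y$ be the adversary's allocation. By \eqref{eq:Lu} and \eqref{eq:delta}, the movement cost is at most $\sum_a\delta_au_a$. By \eqref{eq:sufficient}, the service cost is at most $\lambda\sum_au_a$. Thus
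\begin{align}\label{eq:cost}
\norm{x'-x}_d+f(x')\le\sum_a(\delta_a+\lambda)u_a.
\end{align}

We now single out the points that will be charged to the adversary. If $x'\ne y$, let $S=\{a: x'_a>y_a\}$. If $x'=y$, let $S=\{m\}$ for a point $m$ as in Lemma~\ref{lem:least}\ref{it:tight}. In both cases $S$ is non-empty, $x'_a\le y_a$ for $a\notin S$, and Lemma~\ref{lem:least} gives
\begin{align}\label{eq:charge}
\lambda u_a\le f_a(y_a)\qquad\text{for all }a\in S.
\end{align}

\begin{claim*}
There is a maximizer $\phi$ in \eqref{eq:dual} for $\norm{x'-y}_R$ such that
\begin{align*}
(L\phi)_a\le\delta_a-2+2[a\in S]\qquad\text{for all }a\in M.
\end{align*}
\end{claim*}
\begin{proof}
Take any maximizer $\psi$ and define
\begin{align*}
\phi_a=\max_{m\in S}\bigl(\psi_m-R(m,a)\bigr).
\end{align*}
Since $R$ is a metric, $\phi$ is feasible in \eqref{eq:dual}. Feasibility of $\psi$ gives $\phi\le\psi$, with equality on $S$. As $x'-y$ is non-positive outside $S$, we have $\ip\phi{x'-y}\ge\ip\psi{x'-y}$. So $\phi$ is a maximizer too.

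Fix $a$, and let $m\in S$ attain the maximum in the definition of $\phi_a$. For every $b$ we have $\phi_b\ge\psi_m-R(m,b)$, and hence $\phi_a-\phi_b\le R(m,b)-R(m,a)$. Multiplying by $c_{ab}$, summing over $b$ and applying \eqref{eq:identity} yields
\begin{align*}
(L\phi)_a\le\delta_a-2+2[a=m]\le\delta_a-2+2[a\in S].
\end{align*}
This proves the claim.
\end{proof}

By \eqref{eq:dual}, $\norm{x-y}_R\ge\ip\phi{x-y}$, whereas $\norm{x'-y}_R=\ip\phi{x'-y}$. Using the symmetry of $L$, then $u\ge0$ together with the claim, and finally \eqref{eq:g}, we obtain
\begin{align*}
\Phi(x',y)-\Phi(x,y)&\le\ip{\mu\phi+g}{Lu}\\
&=\sum_a\bigl(\mu(L\phi)_a+(Lg)_a\bigr)u_a\\
&\le\sum_a\bigl(\mu(\delta_a-2)+2\mu[a\in S]+(Lg)_a\bigr)u_a\\
&=2\mu\sum_{a\in S}u_a-\sum_a(\delta_a+\lambda)u_a.
\end{align*}
Adding \eqref{eq:cost} and applying \eqref{eq:charge}, we conclude that
\begin{align*}
\norm{x'-x}_d+f(x')+\Phi(x',y)-\Phi(x,y)\le2\mu\sum_{a\in S}u_a\le\frac{2\mu}{\lambda}\sum_{a\in S}f_a(y_a)\le\sigma f(y).
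\end{align*}
The theorem follows from Lemma~\ref{lem:potential}.
\end{proof}

\paragraph{Costs that are not right-continuous.} For single-point requests, the same ratios hold for arbitrary non-increasing functions, at the price of keeping a small amount of memory. Suppose the $t$th request places $h$ at the point $r$. Define $\tilde h(s)=\lim_{s'\downarrow s}h(s')$ for $s<1$ and $\tilde h(1)=h(1)$. Then $\tilde h$ is non-increasing and right-continuous, and $\tilde h\le h$. Simulate \textsc{Draw} on these modified requests. When the simulation is at $x_t$, occupy $(1-2^{-t})x_t+2^{-t}e_r$. The amount at $r$ is then either strictly larger than $(x_t)_r$ or equal to $1$, so the true service cost is at most the simulated one. The additional movement over the whole sequence is at most twice the diameter of $M$.

\subsection{Lower bound for deterministic algorithms}\label{sec:lbdiv}

It remains to prove the lower bound of Theorem~\ref{thm:main}.

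\begin{theorem}
If a deterministic algorithm for the divisible problem on $M$ is $(\mu,\sigma)$-competitive, then $\sigma\ge n$.
\end{theorem}
\begin{proof}
Let $\alpha=\frac{d_{\min}}{n(n-1)}$. In each step, choose a point $r$ where the algorithm holds at most $1/n$, and place there the function
\begin{align*}
f_r(s)=\alpha\left[s<\tfrac1{n-1}\right].
\end{align*}
The algorithm either pays service cost $\alpha$ or brings an amount of at least $\frac1{n-1}-\frac1n$ to $r$, which costs at least $\alpha$. So $T$ requests cost it at least $\alpha T$.

For each $p\in M$, consider the schedule that moves to $(\one-e_p)/(n-1)$ at the start and stays there. It pays service cost only for requests at $p$. One of these $n$ schedules therefore has service cost at most $\alpha T/n$, and its movement cost is at most the diameter of $M$. Now let $T\to\infty$.
\end{proof}

\section{The indivisible allocation problem}\label{sec:indivisible}

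\subsection{An optimally competitive randomized algorithm}\label{sec:random}

Algorithm \textsc{RandomDraw} replaces the steady flow from $b$ to $a$ by transfers of single servers at the same rate. It computes its answer on a working copy $z$ of the allocation, whose entries may temporarily be negative. We extend each cost function by setting $f_a(s)=\infty$ for $s<0$ and $f_a(s)=f_a(k)$ for $s>k$. Let $C_a=\sum_bc_{ab}$.

On request $f$, start with $z=x$ and $u=0$. A point $a$ is \emph{unsatisfied} if $\lambda u_a<f_a(z_a)$. As long as an unsatisfied point exists, perform the following \emph{round}.
\begin{enumerate}[label=\arabic*.]
\item Choose an unsatisfied point $a$ by a fixed rule that prefers points with $z_a<0$. Let $s=f_a(z_a)/\lambda-u_a\in(0,\infty]$.
\item Sample an exponential random variable $\xi$ with rate $C_a$. Increase $u_a$ by $\tau=\min\{\xi,s\}$, the \emph{duration} of the round.
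\item If $\xi<s$, choose $b$ with probability $c_{ab}/C_a$ and replace $z$ by $z+e_a-e_b$. We call this a \emph{transfer} of length $d(a,b)$.
\end{enumerate}
When all points are satisfied, we have $z\ge0$, and the algorithm moves to $x'=z$. It is memoryless because $u$ is reset for each request.

\begin{theorem}\label{thm:random}
\textsc{RandomDraw} terminates almost surely on each request, and it is $(\mu,\sigma)$-competitive against adaptive online adversaries.
\end{theorem}
\begin{proof}
Fix a request $f$ and an allocation $y$ with $f(y)<\infty$. We extend $\Phi(z,y)$ to working copies by the same formula. Because of the preference in step 1, at most one entry of $z$ is negative at any time, and such an entry equals $-1$. So $z$ ranges over a finite set, and $\Phi(z,y)$ is bounded.

Consider a round at the point $a$, and condition on everything before it. Call the round \emph{charged} if $z_a\ge y_a$ at its start. Let $\ell$ be the length of its transfer, or $0$ if there is none, and let $\Delta\Phi$ be the change of $\Phi(z,y)$ in the round.

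\begin{claim*}
$E(\ell+\lambda\tau+\Delta\Phi)\le2\mu\,[z_a\ge y_a]\,E(\tau)$.
\end{claim*}
\begin{proof}
We have $E(\tau)=(1-e^{-C_as})/C_a=P(\xi<s)/C_a$. Hence a transfer from $b$ occurs with probability $c_{ab}E(\tau)$. It follows that $E(\ell)=\delta_aE(\tau)$, and that the expected change of $\ip gz$ is $(Lg)_aE(\tau)$.

Let $w=z-y$. If $w_a<0$, choose $m\ne a$ as in \eqref{eq:integral} for the metric $R$. If $w_a\ge0$, let $m=a$. In both cases,
\begin{align*}
\norm w_R=R(m,a)+\norm{w-e_m+e_a}_R.
\end{align*}
After a transfer from $b$, we can send the unit that went from $m$ to $a$ to the point $b$ instead. That is,
\begin{align*}
\norm{w+e_a-e_b}_R\le\norm{w-e_m+e_a}_R+R(m,b)=\norm w_R+R(m,b)-R(m,a).
\end{align*}
By \eqref{eq:identity}, the expected change of $\norm{z-y}_R$ is thus at most $(\delta_a-2+2[z_a\ge y_a])E(\tau)$. Adding up the contributions and substituting \eqref{eq:g} proves the claim.
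\end{proof}

At the end of a charged round at $a$, the value of $u_a$ is at most $f_a(z_a)/\lambda\le f_a(y_a)/\lambda$, where $z_a$ refers to the start of the round. Since $u_a$ never decreases, the charged rounds at $a$ have total duration at most $f_a(y_a)/\lambda$.

Let $\ell_i$ and $\tau_i$ refer to round $i$, and let $z^{(N)}$ be the working copy after $N$ rounds. Rounds after termination are regarded as empty. Summing the claim gives, for every $N$,
\begin{align}\label{eq:rounds}
E\left(\sum_{i=1}^N(\ell_i+\lambda\tau_i)+\Phi(z^{(N)},y)-\Phi(x,y)\right)\le\frac{2\mu}{\lambda}f(y)=\sigma f(y).
\end{align}

As $\Phi$ is bounded and every transfer has length at least $d_{\min}$, inequality \eqref{eq:rounds} shows that the expected number of transfers is finite. A round without a transfer leaves its point satisfied, and that point can become unsatisfied again only by losing a server in a transfer. The number of such rounds is therefore at most $n$ plus the number of transfers. So the procedure terminates almost surely.

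Now let $N\to\infty$ in \eqref{eq:rounds}, using monotone convergence for the sum and bounded convergence for $\Phi$. By the triangle inequality, $\norm{x'-x}_d\le\sum_i\ell_i$. Since all points end up satisfied, $f(x')\le\lambda\sum_au_a=\lambda\sum_i\tau_i$. This gives \eqref{eq:step}, and Lemma~\ref{lem:potential} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kserver}]
Encode a $k$-server request at $r$ by $f_r(0)=\infty$, with all other values on $\{0,\dots,k\}$ equal to $0$. On such requests, the moves of \textsc{RandomDraw} do not depend on $\lambda$, and the adversary has no service cost. Theorem~\ref{thm:random} thus shows that one and the same algorithm has ratio $\mu=n-1+\lambda n/2$ for every $\lambda>0$. By \eqref{eq:g}, the vector $g$ stays bounded as $\lambda\to0$, and by Lemma~\ref{lem:potential} so does the additive constant. The ratio $n-1$ follows in the limit.
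\end{proof}

\subsection{Lower bound against adaptive adversaries}\label{sec:lbind}

We finish the proof of Theorem~\ref{thm:servers}. The argument follows the classical averaging proofs for task systems and servers~\cite{BLS92,MMS90}. One extra step is needed because the algorithm may leave several points empty.

\begin{theorem}
Let $k=n-1$. If a randomized algorithm $A$ for the indivisible problem on $M$ is $(\mu,\sigma)$-competitive against adaptive online adversaries, with $\mu,\sigma>0$, then \eqref{eq:region} holds.
\end{theorem}
\begin{proof}
Fix $\alpha>0$, and let $x_t$ be the allocation of $A$ after $t$ requests. We maintain a point $p_t$ that is empty in $x_t$, starting from any empty point $p_0$. Request $t$ has cost $\alpha$ if there is no server at $p_{t-1}$, and cost $0$ otherwise.

If $p_{t-1}$ is still empty in $x_t$, we set $p_t=p_{t-1}$. Otherwise, the vector $w=\one-e_{p_{t-1}}-x_t$ is negative at $p_{t-1}$, and we let $p_t$ be the point $m$ provided by \eqref{eq:integral} for the metric $d$. Since $w_m>0$, this point is empty in $x_t$. Let $D_t=\norm{\one-e_{p_t}-x_t}_d$. In both cases,
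\begin{align*}
d(p_{t-1},p_t)+D_t=\norm{\one-e_{p_{t-1}}-x_t}_d\le D_{t-1}+\norm{x_t-x_{t-1}}_d.
\end{align*}
So over $T$ requests, the movement cost of $A$ is at least $P-D_0$, where $P=\sum_{t=1}^Td(p_{t-1},p_t)$. In addition, $A$ pays service cost $\alpha$ whenever $p_t=p_{t-1}$, and the number of other steps is at most $P/d_{\min}$. With $\theta=1+\alpha/d_{\min}$, this gives $\alpha T+P\le\theta(\cost_A+D_0)$.

We compare $A$ with two families of strategies that use only allocations of the form $\one-e_p$. In what follows, $O(1)$ hides terms independent of $T$, such as the cost of reaching the first of these allocations.

The first family consists of $n$ strategies that never move again, one for each choice of the empty point. Each request is paid for by exactly one of them. So some strategy in this family has expected service cost at most $\alpha T/n$, and therefore
\begin{align}\label{eq:static}
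\frac{\alpha T+E(P)}{\theta}\le\frac{\sigma}{n}\,\alpha T+O(1).
\end{align}

The second family consists of $n-1$ strategies. When request $t$ is served, their empty points are exactly the points other than $p_{t-1}$. If $p_t\ne p_{t-1}$, the strategy with empty point $p_t$ moves its server from $p_{t-1}$ to $p_t$ before serving the next request. These strategies are online, pay no service cost, and together move a distance of at most $P+O(1)$. Comparing $A$ with the one of smallest expected cost gives
\begin{align}\label{eq:moving}
\frac{\alpha T+E(P)}{\theta}\le\frac{\mu}{n-1}\,E(P)+O(1).
\end{align}

Multiply \eqref{eq:static} by $n/\sigma$ and \eqref{eq:moving} by $(n-1)/\mu$, add them, and divide by $\alpha T+E(P)$. Letting $T\to\infty$, we obtain
\begin{align*}
\frac{n-1}{\mu}+\frac n\sigma\le\theta.
\end{align*}
Since $\alpha>0$ was arbitrary, \eqref{eq:region} follows.
\end{proof}

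\section{Conclusion and open problems}

The deterministic competitive ratio of non-convex metric allocation is $\Theta(n)$ on every metric space. We have not determined the constant, which lies between $1$ and $2$. The lower bound of $2n-1$ for indivisible servers does not carry over directly, because an algorithm with a divisible resource can spread a shortage over many points.

For indivisible servers, our algorithm is randomized. The general derandomization of Ben-David et al.~\cite{BBKTW94} squares the competitive ratio. It would be interesting to know whether a deterministic algorithm can achieve $2n-1$, or at least $O(n)$.

Our analysis needs all cost functions to be non-increasing. If some requests penalize an excess of resource, the natural response is to push resource away, and this reverses the effect of the linear term in the potential. We do not know the deterministic competitive ratio when both kinds of non-convex costs may occur in the same sequence.

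Finally, Corollary~\ref{cor:kserver} gives a memoryless $O(k)$-competitive $k$-server algorithm only when the metric space has $O(k)$ points. Whether a linear ratio is possible without memory on all metric spaces remains open.

\begin{thebibliography}{99}

\bibitem{BBMN15}
N.~Bansal, N.~Buchbinder, A.~M\k{a}dry, and J.~Naor.
A polylogarithmic-competitive algorithm for the $k$-server problem.
\emph{Journal of the ACM}, 62(5), 2015.

\bibitem{BC22}
N.~Bansal and C.~Coester.
Online metric allocation and time-varying regularization.
In \emph{ESA}, 2022.

\bibitem{BGKPSS15}
N.~Bansal, A.~Gupta, R.~Krishnaswamy, K.~Pruhs, K.~Schewior, and C.~Stein.
A 2-competitive algorithm for online convex optimization with switching costs.
In \emph{APPROX}, 2015.

\bibitem{Bapat04}
R.~B. Bapat.
Resistance matrix of a weighted graph.
\emph{MATCH Communications in Mathematical and in Computer Chemistry}, 50, 2004.

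\bibitem{BBKTW94}
S.~Ben-David, A.~Borodin, R.~Karp, G.~Tardos, and A.~Wigderson.
On the power of randomization in on-line algorithms.
\emph{Algorithmica}, 11(1), 1994.

\bibitem{BLS92}
A.~Borodin, N.~Linial, and M.~Saks.
An optimal on-line algorithm for metrical task system.
\emph{Journal of the ACM}, 39(4), 1992.

\bibitem{CK19}
C.~Coester and E.~Koutsoupias.
The online $k$-taxi problem.
In \emph{STOC}, 2019.

\bibitem{CDRS93}
D.~Coppersmith, P.~Doyle, P.~Raghavan, and M.~Snir.
Random walks on weighted graphs and applications to on-line algorithms.
\emph{Journal of the ACM}, 40(3), 1993.

\bibitem{CMP08}
A.~Cot\'e, A.~Meyerson, and L.~Poplawski.
Randomized $k$-server on hierarchical binary trees.
In \emph{STOC}, 2008.

\bibitem{FLP10}
A.~Fey, L.~Levine, and Y.~Peres.
Growth rates and explosions in sandpiles.
\emph{Journal of Statistical Physics}, 138, 2010.

\bibitem{Huang26}
Y.~Huang.
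The Harmonic online $k$-server algorithm is poly$(k)$-competitive.
arXiv:2611.05669, 2026.

\bibitem{MMS90}
M.~Manasse, L.~McGeoch, and D.~Sleator.
Competitive algorithms for server problems.
\emph{Journal of Algorithms}, 11(2), 1990.

\bibitem{Sellke20}
M.~Sellke.
Chasing convex bodies optimally.
In \emph{SODA}, 2020.

\end{thebibliography}

\end{document}
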